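# A short proof of the chess theorem for positroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mohammadi and Zaffalon characterized the ranked essential families of positroids by three axioms, a result they call the chess theorem. We give a short proof of this theorem and of their rank formula for cyclic intervals. Necessity follows by growing and trimming intervals. Sufficiency rests on one local inequality, after which two telescoping sums produce the positroid together with its ranks. The proof also shows that one axiom can be weakened.

## 1. Introduction

### Definitions

Give $E=\{1,\dots,n\}$ its cyclic order. An *arc* is a cyclic interval $[i,j]$ other than $\emptyset$ and $E$. Its *ends* are $i,j$ and its *neighbours* are $i-1,j+1$. The two ends may coincide, and so may the two neighbours. We write $X+x$ for $X\cup\{x\}$ and $X-x$ for $X\setminus\{x\}$. For integers $i,j$, let $\langle i,j\rangle\subseteq E$ be the set of residues modulo $n$ of the integers $t$ with $i\le t\le j$.

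A *positroid* is the matroid of a real $k\times n$ matrix of rank $k$ with nonnegative maximal minors, where $0\le k\le n$. A *bounded affine permutation* is a bijection $\pi:\mathbb Z\to\mathbb Z$ with $\pi(i+n)=\pi(i)+n$ and $i\le\pi(i)\le i+n$.

Apart from elementary properties of matroid rank, we use only the following result. It already underlies the definition of the essential sets of a positroid in [MZ].

**Postnikov's bijection** ([P, §§16–17]; in this form, [KLS, §3]). *Positroids on $E$ correspond bijectively to bounded affine permutations, by*
$$\pi(i)=\min\{j\ge i:\operatorname{rk}\langle i,j\rangle=\operatorname{rk}\langle i+1,j\rangle\}.$$

The *essential sets* of a positroid are the intervals indexed by the corners of the diagram of $\pi$ [MZ, §3.1]. In integer coordinates, they are the sets $\langle i,j\rangle$ with
$$\pi(i)\le j<\pi(i-1)\qquad\text{and}\qquad \pi^{-1}(j+1)<i\le\pi^{-1}(j).\tag{1}$$
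These conditions force $i\le j\le i+n-2$, so essential sets are arcs. The *ranked essential family* consists of the essential sets and $E$, each labelled by its rank.

### The theorem

A *labelled family* is a set $\mathcal E$ consisting of $E$ and some arcs, together with a function $r:\mathcal E\to\mathbb Z_{\ge0}$ such that $k:=r(E)\le n$. Put $r(\emptyset)=0$. The word *member* will mean an element of $\mathcal E\cup\{\emptyset\}$. The axioms of [MZ] are as follows.

**(E1)** Every arc $I\in\mathcal E$ satisfies $r(I)<|I|$ and $0<k-r(I)\le|E\setminus I|$.

**(E2)** Arcs $I\subsetneq J$ of $\mathcal E$ satisfy $0<r(J)-r(I)<|J\setminus I|$.

**(E3)** Let $I=[i_1,j_1]$ and $J=[i_2,j_2]$ be arcs of $\mathcal E$, neither containing the other.

1. Suppose $I\cap J=\emptyset$. Let $G$ be the possibly empty gap after $j_1$ and before $i_2$. If $U$ is a minimal member containing $I\cup G\cup J$ and $W$ is a maximal member contained in $G$, then
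$$r(I)+r(J)\ge r(U)-r(W)-|G\setminus W|.$$
2. Suppose $i_2\in I$, and let $K=[i_2,j_1]$. If $U$ is a minimal member containing $I\cup J$ and $W$ is a maximal member contained in $K$, then
$$r(I)+r(J)\ge r(U)+r(W)+|K\setminus W|.$$

We have fixed some boundary conventions that are imprecise in the text of [MZ]. Section 5 shows that the theorem is false without them.

We also consider a weaker form of (E3), for the same $I,J,G,K$.

**(E3′)**

1. If $I\cap J=\emptyset$, then *some* member $U\supseteq I\cup G\cup J$ satisfies $r(U)\le r(I)+r(J)+|G|$.
2. If $i_2\in I$, then *some* members $U\supseteq I\cup J$ and $W\subseteq K$ satisfy $r(U)+r(W)+|K\setminus W|\le r(I)+r(J)$.

**Theorem.** *For a labelled family $(\mathcal E,r)$, the following are equivalent.*

- (a) *It is the ranked essential family of a positroid.*
- (b) *It satisfies* (E1), (E2) *and* (E3).
- (c) *It satisfies* (E1), (E2) *and* (E3′).

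*The positroid is then unique, and every cyclic interval $X$ has rank*
$$\operatorname{rk}X=\min\{r(I)+|X\setminus I| : I\text{ a member}\}.\tag{2}$$

### Previous work and what is new

Essential sets of permutations were introduced by Fulton [F] and characterized by Eriksson and Linusson [EL]. Knutson [K] and Ford [Fo] used them for positroid varieties. The equivalence (a)⇔(b) is the chess theorem [MZ, Theorems 3.13 and 4.3], and (2) is [MZ, Theorem 3.9]. I know of no other proof of the chess theorem.

The proof in [MZ] obtains (2) by a three-case argument with circuits. It obtains necessity from (2), dot counting and two auxiliary claims. For sufficiency, it establishes four properties of the right side of (2), defines a map $\pi$, and proves that $\pi$ is injective. It then compares two rank functions by an induction on interval length with nested cases.

The new contributions here are these.

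- The injectivity argument and the induction are both replaced by one local inequality (Step 1 of Section 4) and two telescoping sums.
- Necessity and (2) are read off together from two elementary operations on arcs.
- The weaker axiom (E3′) suffices. In particular, members inside a gap can be ignored, and it does not matter whether (E3) is required for all choices of $U,W$ or only for one.

Several ideas are borrowed from the axiomatization of matroids by cyclic flats, due to Sims [S] and to Bonin and de Mier [BM]; see also Csirmaz [C]. Sims used the same minimum formula and the analogue of inequality (9) below, as reported in [BM, §3]. Our two operations are the interval versions of taking the closure and deleting coloops. Step 2 is the standard passage from rank matrices to permutations [KLS, Corollary 3.12], and Step 3 shortens [MZ, Lemma 4.1]. All of these steps are proved in full below.

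The cyclic-flat theorem itself does not apply, because the right side of (2) need not be submodular on arbitrary sets. For the positroid of the matrix $(0\ 1\ 0\ 1)$, it vanishes on $\{1\}$ and $\{3\}$ but not on $\{1,3\}$. Step 1 isolates the instances of submodularity that we need.

## 2. Essential sets in terms of rank

Fix a positroid with permutation $\pi$. An element spanned by a set is spanned by every larger set. So the definition of $\pi$ gives, for $i\le j$,
$$\operatorname{rk}\langle i,j\rangle-\operatorname{rk}\langle i+1,j\rangle=\mathbf 1[\pi(i)>j].\tag{3}$$
Summing gives $\operatorname{rk}\langle i,j\rangle=j-i+1-\#\{t\ge i:\pi(t)\le j\}$ for $j\ge i-1$. Hence, for $i\le j$,
$$\operatorname{rk}\langle i,j\rangle-\operatorname{rk}\langle i,j-1\rangle=\mathbf 1[\pi^{-1}(j)<i].$$

Call an arc *open* if each of its ends is spanned by the rest of the arc, and *closed* if it spans neither of its neighbours. By the two difference formulas, (1) says exactly that

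> the essential sets are the arcs that are both open and closed.

This recovers [MZ, Theorem 3.8].

## 3. Necessity and the rank formula

Let $(\mathcal E,r)$ be the ranked essential family of a positroid.

**Growing.** Start with an open arc $H$. While the current set is an arc that spans one of its neighbours, add that neighbour. This preserves the rank, and each arc obtained is open. So the process stops at $E$ or at an essential set; call the result $H^+$.

The process cannot leave a member $U\supseteq H$, because the first point added outside $U$ would be a neighbour of $U$ spanned by $U$. Thus
$$H^+\text{ is the least member containing }H,\qquad r(H^+)=\operatorname{rk}H.\tag{4}$$
This also holds for $H=\emptyset$ and $H=E$, with $H^+=H$.

**Trimming.** Start with any arc $K$. While the current set has an end whose deletion lowers the rank, delete that end. The result $K^-$ is empty or open, and
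$$\operatorname{rk}K=\operatorname{rk}K^-+|K\setminus K^-|.\tag{5}$$

No point of a member $W\subseteq K$ is deleted, because the first such point would be an end of $W$, and so would be spanned by the rest of $W$. If $K$ is closed, then each arc obtained is closed: the point just deleted is not spanned, and the other neighbour was not spanned before. Hence *if $K$ is closed, then $K^-$ is the greatest member contained in $K$.*

**Proof of (2) and uniqueness.** Every member $I$ satisfies $\operatorname{rk}X\le r(I)+|X\setminus I|$. If $X$ is an arc, (4) and (5) give equality for $I=(X^-)^+$. Otherwise take $I=X$. By (3), these ranks determine $\pi$, and hence the positroid. ∎

**Proof of (a)⇒(b).** An essential set $I$ has $r(I)<|I|$ because it is open, and $r(I)<k$ because it is closed. Also $k\le r(I)+|E\setminus I|$. This is (E1).

If $I\subsetneq J$ are essential, then $J\setminus I$ contains a neighbour of $I$ and an end $x$ of $J$. This gives (E2):
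$$r(I)<r(J)=\operatorname{rk}(J-x)\le r(I)+|J\setminus I|-1.$$

In (E3), let $H=I\cup G\cup J$ in case 1 and $H=I\cup J$ in case 2. Either $H=E$, or $H$ is the arc $[i_1,j_2]$, which is open because $I$ and $J$ are. By (4), $U=H^+$ and $r(U)=\operatorname{rk}H$. In case 1, subadditivity now gives
$$r(U)\le r(I)+r(J)+r(W)+|G\setminus W|.$$

In case 2, $K$ lies in $I\cap J$, and each neighbour of $K$ is a neighbour of $I$ or of $J$. So $K$ is closed and $W=K^-$. Submodularity and (5) give
$$r(I)+r(J)\ge\operatorname{rk}H+\operatorname{rk}K=r(U)+r(W)+|K\setminus W|.\qquad∎$$

## 4. Sufficiency

The implication (b)⇒(c) is immediate, since (E1) gives $r(W)+|G\setminus W|\le|G|$ for every member $W\subseteq G$.

Assume (c). For $X\subseteq E$ and a member $I$, put
$$c_X(I)=r(I)+|X\setminus I|,\qquad \rho(X)=\min_I c_X(I).$$
Call $I$ *optimal for $X$* if it attains this minimum. Clearly $\rho(\emptyset)=0$. By (E1) and $k\le n$,
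$$k\le r(I)+|E\setminus I|\quad\text{for every member }I,\tag{6}$$
so $\rho(E)=k$.

Adding a point $x$ to $X$, or deleting it, leaves the integer $c_X(I)$ unchanged if $x\in I$ and changes it by one otherwise. This gives two rules.

- **Adding.** For $x\notin X$, we have $\rho(X+x)=\rho(X)$ if *some* optimal member for $X$ contains $x$. Otherwise $\rho(X+x)=\rho(X)+1$.
- **Deleting.** For $x\in X$, we have $\rho(X-x)=\rho(X)$ if *every* optimal member for $X$ contains $x$. Otherwise $\rho(X-x)=\rho(X)-1$.

### Step 1. A local inequality

*Let $a\ne b$ be points of $E$, and let $X$ be the possibly empty set of points after $a$ and before $b$. Then*
$$\rho(X+a)+\rho(X+b)\ge\rho(X)+\rho(X+a+b).\tag{7}$$

*Proof.* Adding a point raises $\rho$ by $0$ or $1$, so (7) is clear unless $\rho(X+a)=\rho(X+b)=\rho(X)$. In that case there are optimal members $I\ni a$ and $J\ni b$ for $X$. It suffices to find an optimal member containing both $a$ and $b$, since then $\rho(X+a+b)\le\rho(X)$.

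We may therefore assume $b\notin I$ and $a\notin J$. Then $I$ and $J$ are incomparable arcs, $I\cap X$ is an initial segment of $X$, and $J\cap X$ is a final segment. Put
$$K=X\cap I\cap J,\qquad G=X\setminus(I\cup J).$$
We claim that there are members $U\supseteq X+a+b$ and $W\subseteq K$ with
$$r(U)+r(W)+|K\setminus W|\le r(I)+r(J)+|G|.\tag{8}$$

If $K\neq\emptyset$, then $G=\emptyset$ and this is (E3′)(2). If $I\cap J=\emptyset$, it is (E3′)(1), with $W=\emptyset$. Otherwise $I$ and $J$ meet only on the other side of the circle, so $I\cup J=E\setminus G$. Then (E3′)(2) for the pair $(J,I)$ gives a member $V\supseteq E\setminus G$ with $r(V)\le r(I)+r(J)$. By (6), $k\le r(V)+|G|$, so we can take $U=E$ and $W=\emptyset$.

Add $|X\setminus K|$ to both sides of (8). Since $|G|+|X\setminus K|=|X\setminus I|+|X\setminus J|$, we obtain
$$c_X(U)+c_X(W)\le c_X(I)+c_X(J)=2\rho(X).$$
Each term on the left is at least $\rho(X)$, so $U$ is optimal. ∎

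### Step 2. The positroid

*There is a positroid whose rank function agrees with $\rho$ on all cyclic intervals.*

*Proof.* For integers $i,j$, put $R(i,j)=\rho\langle i,j\rangle$ if $i\le j$, and $R(i,j)=j-i+1$ if $j<i$. Both formulas give $0$ when $j=i-1$. Define
$$d(i,j)=R(i,j-1)+R(i+1,j)-R(i,j)-R(i+1,j-1).$$
Then $d(i+n,j+n)=d(i,j)$, and $d(i,j)=0$ if $j<i$ or $j>i+n$.

The remaining entries are nonnegative integers. For $i<j<i+n$ this is (7). At the two extremes,
$$d(i,i)=1-\rho(\{i\})\ge0,\qquad d(i,i+n)=\rho(E)-\rho(E-i)\ge0.$$

Since $R(i,j)=k$ for $j\ge i+n-1$, telescoping gives
$$\sum_{t>j}d(i,t)=R(i,j)-R(i+1,j),\qquad \sum_{s<i}d(s,j)=R(i,j)-R(i,j-1).$$
Taking $j<i$ shows that every row and every column of $d$ sums to $1$. So $d(i,j)=\mathbf 1[\pi(i)=j]$ for a bounded affine permutation $\pi$.

The first sum now reads $R(i,j)-R(i+1,j)=\mathbf 1[\pi(i)>j]$. This is the recursion (3) for the positroid of $\pi$, with the same initial value $R(j+1,j)=0$. Hence $\operatorname{rk}\langle i,j\rangle=\rho\langle i,j\rangle$. ∎

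### Step 3. Its essential sets

By Section 2 and the adding and deleting rules, an arc $X=[i,j]$ is essential for this positroid if and only if every optimal member for $X$ contains $i,j$ and avoids $i-1,j+1$. The only cyclic interval with that property is $X$ itself. Therefore

> an arc $X$ is essential if and only if $X$ is a member and is the only optimal member for $X$.

In that case $\operatorname{rk}X=c_X(X)=r(X)$. We also know that $\operatorname{rk}E=k$. So it remains to show that, for every arc $I\in\mathcal E$ and every member $J\ne I$,
$$c_I(J)>r(I).\tag{9}$$

If $I$ and $J$ are nested or disjoint, this is immediate from (E1) and (E2). If $I\cup J=E$, then $c_I(J)=r(J)+|E\setminus J|\ge k>r(I)$ by (6).

Otherwise $I\cap J$ is a single arc $K$, and (E3′)(2) applies to $(I,J)$ or to $(J,I)$. Adding $|I\setminus J|$ to both sides of it gives
$$r(I)+c_I(J)\ge c_I(U)+c_I(W).$$
Since $W\subsetneq I\subsetneq U$, the nested case shows that the right side exceeds $2r(I)$. This proves (9), and with it (c)⇒(a) and the Theorem. ∎

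## 5. The boundary conventions

This section is not part of the proof. It compares our statement of the axioms with the wording of [MZ, Theorem 3.13].

In (E1), the inequalities must be restricted to arcs, since $k-r(E)>0$ is impossible. The bound $k\le n$ follows from (E1) whenever $\mathcal E$ contains an arc, and must be assumed when $\mathcal E=\{E\}$.

In (E3) we omit nested pairs, for which the inequality is trivial, and include all other pairs. The side conditions in [MZ] use strict cyclic inequalities. Read to the letter, they would exempt pairs in which $J$ is a singleton, pairs meeting in one point, and pairs overlapping at both ends. Remark 3.14 of [MZ] can also be read as exempting the last kind. However, the proof of Theorem 4.3 there applies (E3) without these restrictions, and none of the three kinds can be exempted:

| Kind of pair | $n$ | $k$ | Arcs | Label of both arcs | $X$ |
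|---|---|---|---|---|---|
| singletons | 3 | 1 | $\{1\},\ \{2\}$ | 0 | $\{1,2\}$ |
| one common point | 3 | 2 | $\{1,2\},\ \{2,3\}$ | 1 | $\{2\}$ |
| overlap at both ends | 4 | 2 | $\{1,2,3\},\ \{3,4,1\}$ | 1 | $\{3\}$ |

Each family satisfies (E1) and (E2), and would satisfy (E3) vacuously under the corresponding exemption. None is a ranked essential family, because submodularity would force $\operatorname{rk}X=0$ while (2) gives $\operatorname{rk}X=1$.
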